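\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\TF}{\mathcal{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Examples}
\newtheorem*{nonex}{Non-example}

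\title[Twists of pointed Hopf algebras]{Drinfeld twists of pointed Hopf algebras \\ gain no grouplike elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a root of unity of large prime order. Etingof and Gelaki conjectured in 2001 that the group of grouplike elements of any Drinfeld twist of the small quantum group $U_q(\g)$ has rank at most the rank of $\g$, and they verified this for classical $\g$. We prove the conjecture in every type. More generally, a Drinfeld twist of a finite-dimensional complex pointed Hopf algebra has at most as many grouplike elements as the original, and it has as many exactly when it is again pointed. Our tool is an analogue for Hopf algebras of the Asai twisting operator.
\end{abstract}

\maketitle

\section*{Introduction}

A Drinfeld twist $J$ changes the coproduct of a Hopf algebra $H$ but not its tensor category of modules. That category does not determine the group $G(H)$ of grouplike elements, and $G(H^J)$ may differ from $G(H)$. Etingof and Gelaki \cite{EG} showed that if $H$ is finite-dimensional and pointed, then the exponent of $G(H^J)$ divides that of $G(H)$. For a small quantum group at a root of unity of large prime order $p$, they deduced that $G(H^J)$ is an elementary abelian $p$-group, and they predicted a bound on its size:

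\begin{conjecture}[{\cite[Conjecture 5.5]{EG}}]
Let $\g$ be a complex simple Lie algebra of rank $r$. Let $q$ be a root of unity of odd prime order $p$, where $p$ exceeds the dimension of some nontrivial irreducible $\g$-module. For every Drinfeld twist $J$ of $U_q(\g)$, the elementary abelian $p$-group $G(U_q(\g)^J)$ has rank at most $r$.
\end{conjecture}

Types $A$--$D$ are treated in \cite[Theorem 5.7]{EG}, by means of the vector representation. Negron \cite{Ne} later computed the group for the twists that he attached to Belavin--Drinfeld triples. We know of no earlier proof for arbitrary twists in the exceptional types. Part (a) of our first theorem settles the conjecture, and it does not require the order of $q$ to be large or prime:

\begin{mainthm}[\ref{thm}]
Let $\g$ have rank $r$ and Coxeter number $h$. Let $q$ have odd order $\ell>1$, prime to $3$ in type $G_2$. Let $J$ be a Drinfeld twist of $U_q(\g)$, and put $G=G(U_q(\g)^J)$.
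\begin{itemize}
\item[(a)] $|G|\le \ell^r$, with equality if and only if $U_q(\g)^J$ is pointed.
\item[(b)] If $\ell$ is a power of a prime $p>h$, then $G$ is abelian.
\end{itemize}
\end{mainthm}

Etingof and Gelaki also expect $G$ to be abelian for every $\ell$ \cite[Remark 4.12]{EG}. Part (b) enlarges the range in which this is known; in type $E_8$ it replaces their condition $\ell=p>248$ by $\ell=p^k$ with $p>30$. We do not prove that expectation in general.

Our strategy resembles that of Lipman's proof \cite{Lip} that unipotent groups with trivial $\mathbb{L}$-packets are easy. The Asai twisting operator is given by a formula on group elements, but by work of Deshpande \cite{De} it also expresses the twist of a monoidal category. Lipman computes the operator from the category, and then reads the structure of the group from the operator. We do the same with the operator
\[
\Theta_H\colon H\otimes H\to H\otimes H,\qquad x\otimes y\mapsto x_1\otimes x_2y .
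\]
We identify $\Theta_H$ with a twist defined by the category $\Rep H$, so that its conjugacy class is unaffected by $J$. We then show that its trace bounds the number of grouplike elements. The outcome applies to all finite-dimensional Hopf algebras:

\begin{mainthm}[\ref{general}]
Let $H$ be a finite-dimensional complex Hopf algebra, and put $\sigma(H)=(\dim H)^2/\Tr\Theta_H$. Let $J$ be a Drinfeld twist of $H$. Every semisimple Hopf subalgebra $A$ of $H^J$ satisfies $\dim A\le\sigma(H)$, with equality if and only if $A$ is the coradical of $H^J$. If $H$ is pointed, then $\sigma(H)=|G(H)|$.
\end{mainthm}

\subsection*{Attribution}
Several ingredients are borrowed. The map $\Theta_H$ is the pentagon operator familiar from \cite{BS}. The twist of \S\ref{twists} is that of Ocneanu's tube algebra (see \cite{Iz}), written without assuming semisimplicity. The absorption property in Lemma \ref{absorb} is classical; compare \cite{LR1,Lo}. Other traces that are invariant under Drinfeld twists appear in \cite{KMN,Sh}, and the invariance of an exponent closely related to the order of $\Theta_H$ is proved in \cite{Li}. The last assertion of Lemma \ref{powers} is due to Etingof and Gelaki.

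\section{Preliminaries}

\subsection*{Notation}
We work over $\C$. All Hopf algebras, modules and comodules are finite-dimensional; modules are left modules and comodules are right comodules. We write $\Delta(x)=x_1\otimes x_2$, and we denote the counit by $\varepsilon$ and the bijective antipode by $S$. The character of a module $V$ is $\chi_V\in H^*$. In particular, $\chi_H$ is the regular character. The \emph{coregular module} $P$ is the space $H^*$ with the action $(a\phi)(b)=\phi(ba)$. It depends only on the algebra structure of $H$.

We will use three standard results.

\begin{theorem}\label{standard}
Let $H$ be a Hopf algebra.
\begin{itemize}
\item[(a)] \cite{LS} The coregular module $P$ is isomorphic to the regular module.
\item[(b)] \cite{NZ} $H$ is a free left module over each of its Hopf subalgebras.
\item[(c)] \cite{LR1,LR2} If $H$ is semisimple, then it is cosemisimple and $S^2=\id$.
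\end{itemize}
\end{theorem}

\subsection{Pointed Hopf algebras and Drinfeld twists}
The \emph{coradical} $H_0$ is the sum of the simple subcoalgebras of $H$. It contains the group algebra of the finite group
\[
G(H)=\{g\in H\setminus\{0\} : \Delta(g)=g\otimes g\}.
\]

\begin{definition}
$H$ is \emph{pointed} if $H_0=\C G(H)$, that is, if every simple comodule has dimension one.
\end{definition}

\begin{definition}
A \emph{Drinfeld twist} of $H$ is an invertible element $J\in H\otimes H$ with $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$ and
\[
(\Delta\otimes \id)(J)\,(J\otimes 1)=(\id\otimes\Delta)(J)\,(1\otimes J).
\]
The Hopf algebra $H^J$ is the algebra $H$ with the coproduct $x\mapsto J^{-1}\Delta(x)J$.
\end{definition}

Thus $H$ and $H^J$ have the same modules. We write $M\otimes N$ for their tensor product with respect to $H$, and $M\boxtimes N$ for their tensor product with respect to $H^J$. The action of $J$ is an isomorphism of modules
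\[
J_{M,N}\colon M\boxtimes N\to M\otimes N,
\]
natural in $M$ and $N$. The equation defining a Drinfeld twist says that
\begin{equation}\label{cocycle}
J_{L\otimes M,N}\circ(J_{L,M}\otimes\id)=J_{L,M\otimes N}\circ(\id\otimes J_{M,N}).
\end{equation}

\begin{example}
Group algebras are pointed. So is any Hopf algebra generated by grouplike and skew-primitive elements, such as a Taft algebra or a small quantum group.
\end{example}

\begin{nonex}
A Drinfeld twist of a pointed Hopf algebra need not be pointed. If a twist of $\C\Gamma$ is not cocommutative, then it is not a group algebra, and being cosemisimple it is not pointed. Twists of small quantum groups can lose grouplike elements as well \cite[Remark 5.6]{EG}. Undoing such a twist shows that a Hopf algebra which is not pointed can gain them.
\end{nonex}

\subsection{The twisting operator}

\begin{definition}
For a module $V$, define
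\[
\Theta_V\colon H\otimes V\to H\otimes V,\qquad x\otimes v\mapsto x_1\otimes x_2v.
\]
The \emph{twisting operator} of $H$ is $\Theta_H$, the case of the regular module.
\end{definition}

\begin{remark}
For $H=\C\Gamma$ the twisting operator is the permutation $(x,y)\mapsto(x,xy)$ of $\Gamma\times\Gamma$. Its restriction to commuting pairs is, up to conventions, the Asai twisting operator of \cite{De} for the finite algebraic group $\Gamma$ with trivial Frobenius.
\end{remark}

\subsection{Characters of comodules}
Let $M$ be a comodule with basis $(m_i)$ and coaction $m_j\mapsto\sum_i m_i\otimes a_{ij}$. Its \emph{character} is $c_M=\sum_i a_{ii}\in H$. Equivalently, $\phi(c_M)$ is the trace of $\phi\in H^*$ on $M$. Characters are additive in short exact sequences, and they satisfy $\varepsilon(c_M)=\dim M$ and $c_{M\otimes N}=c_Mc_N$. The characters of the simple comodules are linearly independent. Regarding $H$ as a comodule through $\Delta$, we put
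\[
e_H=\frac{c_H}{\dim H}.
\]

\begin{lemma}\label{absorb}
For every comodule $M$ we have $c_Me_H=e_Hc_M=(\dim M)\,e_H$. In particular, $e_H$ is an idempotent.
\end{lemma}

\begin{proof}
Write the coaction of $M$ as $m\mapsto m_0\otimes m_1$, and let $M'$ be the space $M$ with the trivial coaction. The maps
\[
m\otimes x\mapsto m_0\otimes m_1x,\qquad x\otimes m\mapsto m_0\otimes xm_1
\]
are colinear, from $M\otimes H$ and $H\otimes M$ to $M'\otimes H$. They are bijective, with inverses obtained from $S$ and $S^{-1}$ respectively. Now take characters.
\end{proof}

\begin{lemma}\label{trace}
We have $\Tr\Theta_H=\chi_H(c_H)=\dim H\cdot\dim(e_HH)$. In particular, $\Tr\Theta_H$ is a positive integer.
\end{lemma}

\begin{proof}
Choose a basis $(x_i)$ of $H$ and write $\Delta(x_j)=\sum_i x_i\otimes a_{ij}$. In the decomposition $H\otimes H=\bigoplus_i x_i\otimes H$, the $(i,j)$ block of $\Theta_H$ is left multiplication by $a_{ij}$. This gives the first equality. The second holds because $e_H$ is an idempotent, and $e_H\neq0$ because $\varepsilon(e_H)=1$.
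\end{proof}

We may therefore define $\sigma(H)=(\dim H)^2/\Tr\Theta_H$. By Lemma \ref{trace},
\begin{equation}\label{rank}
\chi_H(e_H)=\frac{\dim H}{\sigma(H)}.
\end{equation}

\subsection{Small quantum groups}\label{small}
Let $\g$ be a complex simple Lie algebra with rank $r$, Coxeter number $h$, Weyl group $W$, weight lattice $\Lambda$ and coroot lattice $Q^\vee$. Let $T=\Hom(\Lambda,\C^\times)$ be the maximal torus of the simply connected group. Fix a root of unity $q$ of odd order $\ell>1$, prime to $3$ in type $G_2$. We write $U=U_q(\g)$ for Lusztig's finite-dimensional quantum group, with generators $E_i,F_i,K_i$ and with $K_i^\ell=1$.

\begin{theorem}[{\cite{Lu}, \cite[\S9.3 and \S11.2]{CP}}]\label{quantum}
The Hopf algebra $U$ is pointed, and $G(U)\cong(\Z/\ell)^r$ is generated by the $K_i$. One can identify $G(U)$ with $\{t\in T:t^\ell=1\}$ so that the following holds. For each dominant weight $\lambda$ there is a $U$-module
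\[
V(\lambda)=\bigoplus_{\mu\in\Lambda}V(\lambda)_\mu,
\]
the restricted Weyl module, which has the weight multiplicities of the irreducible $\g$-module of highest weight $\lambda$. Each $t\in G(U)$ acts on $V(\lambda)_\mu$ by the scalar $\mu(t)$.
\end{theorem}

The identification sends $K_i$ to $\alpha_i^\vee(q^{d_i})$, where $d_i\in\{1,2,3\}$ is the usual symmetrizing integer. We also need a fact about invariants modulo $p$.

\begin{lemma}\label{invariants}
Let $p>h$ be a prime. Then $p\nmid|W|$. If $y\in Q^\vee/pQ^\vee$ is a zero of every homogeneous $W$-invariant polynomial over $\F_p$ of degree between $1$ and $h$, then $y=0$.
\end{lemma}

\begin{proof}
The order of $W$ is the product of its fundamental degrees, and the largest of these is $h$. Hence $p\nmid|W|$, and the invariants over $\F_p$ form a polynomial algebra \cite[Ch.~V, \S5]{Bou}. Averaging over $W$ shows that this algebra has the same Hilbert series as in characteristic zero. Its generators therefore have the same degrees, all at most $h$. So every homogeneous invariant of positive degree vanishes at $y$. This applies to the non-leading coefficients of $\prod_{w\in W}(X-\langle\lambda,wy\rangle)$, and it gives $\langle\lambda,y\rangle=0$ for all $\lambda\in\Lambda$.
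\end{proof}

\subsection{Trace functions and their twist}\label{twists}
The next two definitions use only the monoidal category $\Rep H$ and two of its objects. We fix a module $V$, and we take the second object to be the coregular module $P$.

\begin{definition}
A \emph{trace function} is a family of linear functionals
\[
\tau_M\colon\Hom_H(M\otimes V,P\otimes M)\to\C,\qquad M\in\Rep H,
\]
such that for all $a\in\Hom_H(M,N)$ and $f\in\Hom_H(N\otimes V,P\otimes M)$,
\begin{equation}\label{cyclic}
\tau_M\bigl(f\circ(a\otimes\id)\bigr)=\tau_N\bigl((\id\otimes a)\circ f\bigr).
\end{equation}
We denote the vector space of trace functions by $\TF_H(V)$.
\end{definition}

\begin{definition}
The \emph{categorical twist} is the operator $\theta$ on $\TF_H(V)$ given by
\[
(\theta\tau)_M(f)=\tau_{M\otimes V}(f\otimes\id_V).
\]
\end{definition}

Applying \eqref{cyclic} to $a\otimes\id_V$ and $f\otimes\id_V$ shows that $\theta\tau$ is again a trace function. The following proposition plays the part that \cite[Proposition 3.4]{De} plays in \cite{Lip}.

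\begin{prop}\label{compare}
There is a linear isomorphism $H\otimes V\to\TF_H(V)$, written $\xi\mapsto\tau^\xi$, such that $\theta\tau^\xi=\tau^{\Theta_V\xi}$.
\end{prop}

\begin{proof}
Identify $P\otimes M$ with $\Hom_\C(H,M)$, so that $(a\psi)(b)=a_2\,\psi(ba_1)$. For $f\in\Hom_H(N,P\otimes M)$, put $\bar f(n)=f(n)(1)$. We claim that $f\mapsto\bar f$ is a bijection
\[
\Hom_H(N,P\otimes M)\to\Hom_\C(N,M).
\]
The $H$-linearity of $f$ gives $\bar f(bn)=b_2\,f(n)(b_1)$, and hence
\[
f(n)(b)=S^{-1}(b_2)\,\bar f(b_1n).
\]
Conversely, let $u\colon N\to M$ be linear, and define $f(n)(b)=S^{-1}(b_2)\,u(b_1n)$. Then $\bar f=u$, and $f$ is $H$-linear because
\[
(a\cdot f(n))(b)=a_3S^{-1}(a_2)S^{-1}(b_2)\,u(b_1a_1n)=f(an)(b).
\]
This proves the claim.

It follows that any functional $\tau_M$ has the form $\tau_M(f)=\Tr(\bar f\circ\eta_M)$ for a unique linear map $\eta_M\colon M\to M\otimes V$. In these terms \eqref{cyclic} reads
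\[
\Tr\bigl(\bar f\circ(a\otimes\id)\circ\eta_M\bigr)=\Tr\bigl(\bar f\circ\eta_N\circ a\bigr).
\]
Since $\bar f$ is an arbitrary linear map, \eqref{cyclic} is equivalent to
\[
(a\otimes\id)\circ\eta_M=\eta_N\circ a\qquad\text{for all }a\in\Hom_H(M,N).
\]
Write $\xi=\eta_H(1)=\sum x\otimes v$. Taking $a$ to be the map $H\to M$ that sends $1$ to $m$, we find $\eta_M(m)=\sum xm\otimes v$. Conversely, every $\xi\in H\otimes V$ defines such a family by this formula. We obtain the isomorphism $\xi\mapsto\tau^\xi$.

Finally, let $\xi=x\otimes v$ with $v\ne0$. Since $\overline{f\otimes\id}=\bar f\otimes\id$, the number $(\theta\tau^\xi)_M(f)$ is the trace of the operator
\[
m\otimes v'\mapsto\bar f(x_1m\otimes x_2v')\otimes v
\]
on $M\otimes V$. The image of this operator lies in $M\otimes v$. Its trace is therefore the trace of $m\mapsto\bar f(x_1m\otimes x_2v)$, which is $\tau^{\Theta_V\xi}_M(f)$.
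\end{proof}

\section{Main Results}

\subsection{The twisting operator of an arbitrary Hopf algebra}
In this subsection $H$ is any Hopf algebra. We first show that its twisting operator does not see a Drinfeld twist.

\begin{prop}\label{invariance}
Let $J$ be a Drinfeld twist of $H$. The operators $\Theta_H$ and $\Theta_{H^J}$ are conjugate. In particular, $\sigma(H^J)=\sigma(H)$.
\end{prop}

\begin{proof}
The Hopf algebras $H$ and $H^J$ have the same regular module $V$ and the same coregular module $P$. By Proposition \ref{compare}, it suffices to find an isomorphism $\TF_H(V)\to\TF_{H^J}(V)$ that commutes with the categorical twists.

For a module map $f\colon M\boxtimes V\to P\boxtimes M$, put $f'=J_{P,M}\circ f\circ J_{M,V}^{-1}$. For $\tau\in\TF_H(V)$, put $\tau^J_M(f)=\tau_M(f')$. By the naturality of $J$, the map $\tau\mapsto\tau^J$ is an isomorphism onto $\TF_{H^J}(V)$.

Fix such an $f$. Let $N=M\boxtimes V$, and let $a=J_{M,V}\colon N\to M\otimes V$. By definition,
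\[
(\theta\tau^J)_M(f)=\tau_N\bigl(J_{P,N}\circ(f\otimes\id)\circ J_{N,V}^{-1}\bigr).
\]
Applying \eqref{cyclic} to the isomorphism $a$, we rewrite this as $\tau_{M\otimes V}(u)$, where
\[
u=(\id\otimes a)\circ J_{P,N}\circ(f\otimes\id)\circ J_{N,V}^{-1}\circ(a^{-1}\otimes\id).
\]
Naturality and \eqref{cocycle} give
\begin{align*}
(\id\otimes a)\circ J_{P,N}&=J_{P,M\otimes V}\circ(\id\otimes a)=J_{P\otimes M,V}\circ(J_{P,M}\otimes\id),\\
J_{N,V}^{-1}\circ(a^{-1}\otimes\id)&=(a^{-1}\otimes\id)\circ J_{M\otimes V,V}^{-1}.
\end{align*}
Hence $u=J_{P\otimes M,V}\circ(f'\otimes\id)\circ J_{M\otimes V,V}^{-1}$, and this equals $f'\otimes\id$ by naturality. We conclude that $(\theta\tau^J)_M(f)=(\theta\tau)_M(f')=(\theta\tau)^J_M(f)$.
\end{proof}

Next we compare $\sigma(H)$ with the Hopf subalgebras of $H$.

\begin{prop}\label{monotone}
Let $A$ be a Hopf subalgebra of $H$. Then $\sigma(A)\le\sigma(H)$, with equality if and only if $A$ contains the coradical $H_0$.
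\end{prop}

\begin{proof}
As an $H$-comodule, $A$ has character $c_A$. Lemma \ref{absorb} therefore gives $e_Ae_H=e_He_A=e_H$, so $e_A-e_H$ is an idempotent. By Theorem \ref{standard}(b) and \eqref{rank},
\[
\chi_H(e_A)=\frac{\dim H}{\dim A}\,\chi_A(e_A)=\frac{\dim H}{\sigma(A)}.
\]
Consequently
\[
\frac{\dim H}{\sigma(A)}-\frac{\dim H}{\sigma(H)}=\chi_H(e_A-e_H)=\dim\bigl((e_A-e_H)H\bigr)\ge0.
\]
This proves the inequality, and it shows that equality holds exactly when $e_A=e_H$.

Suppose that $e_A=e_H$. Every simple $H$-comodule is a composition factor of $H$. By the linear independence of characters, it is then a composition factor of $A$. So its matrix coefficients lie in $A$, and $H_0\subset A$.

Conversely, suppose that $H_0\subset A$. Then $c_H$ is a sum of characters of simple $A$-comodules. Lemma \ref{absorb}, applied to $A$, gives $e_He_A=e_A$. Since also $e_He_A=e_H$, the two idempotents agree.
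\end{proof}

\begin{lemma}\label{semisimple}
If $A$ is a semisimple Hopf algebra, then $\sigma(A)=\dim A$.
\end{lemma}

\begin{proof}
For $a\in A$ and $\phi\in A^*$, let $L_a$ be left multiplication by $a$ and let $R_\phi(x)=x_1\phi(x_2)$. Then $\phi(c_A)=\Tr R_\phi$. Likewise $\phi(ac_A)$ is the trace of the operator
\[
x\mapsto x_1\phi(ax_2)=S(a_1)\,R_\phi(a_2x).
\]
Hence $\phi(ac_A)=\Tr\bigl(R_\phi\circ L_{a_2S(a_1)}\bigr)$. By Theorem \ref{standard}(c) we have $S=S^{-1}$, so $a_2S(a_1)=\varepsilon(a)1$. It follows that $ae_A=\varepsilon(a)e_A$ for all $a$. Thus $e_A$ is the central idempotent of the trivial module in the semisimple algebra $A$. So $\chi_A(e_A)=1$, and \eqref{rank} finishes the proof.
\end{proof}

\begin{theorem}\label{general}
Let $J$ be a Drinfeld twist of $H$, and let $A$ be a semisimple Hopf subalgebra of $H^J$. Then $\dim A\le\sigma(H)$, with equality if and only if $A$ is the coradical of $H^J$. If $H$ is pointed, then $\sigma(H)=|G(H)|$.
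\end{theorem}

\begin{proof}
By Lemma \ref{semisimple} and Propositions \ref{monotone} and \ref{invariance},
\[
\dim A=\sigma(A)\le\sigma(H^J)=\sigma(H).
\]
Equality holds if and only if $A$ contains the coradical of $H^J$. Since $A$ is cosemisimple, it is always contained in that coradical. For the last assertion, take $J=1\otimes1$ and $A=\C G(H)$.
\end{proof}

The bound depends only on the Drinfeld double $D(H)$, in the following sense.

\begin{corollary}\label{double}
We have $\sigma(H^*)=\sigma(H)$ and $\sigma(D(H))=\sigma(H)^2$. Suppose that $H$ is pointed and that $D(H')$ is isomorphic to a Drinfeld twist of $D(H)$. Then $|G(H')|\le|G(H)|$, with equality if and only if $H'$ is pointed.
\end{corollary}

\begin{proof}
By definition $c_{H^*}=\chi_P$, and this equals $\chi_H$ by Theorem \ref{standard}(a). Dually, $c_H=\chi_{H^*}$. So $\sigma(H^*)=\sigma(H)$ by Lemma \ref{trace}. The regular character of $H^{\mathrm{op}}$ is also $\chi_P$, and therefore $\sigma(H^{\mathrm{op}})=\sigma(H)$. The invariant $\sigma$ is multiplicative in tensor products, and $D(H)^*$ is a Drinfeld twist of $H^{\mathrm{op}}\otimes H^*$ (see the proof of \cite[Corollary 3.6]{EG}). Hence $\sigma(D(H))=\sigma(H)^2$.

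In the situation of the last statement, Proposition \ref{invariance} now gives $\sigma(H')=\sigma(H)=|G(H)|$. Apply Theorem \ref{general} to $\C G(H')\subset H'$.
\end{proof}

\subsection{Grouplike elements in twists of pointed Hopf algebras}
For the rest of the paper $H$ is pointed and $J$ is a Drinfeld twist of $H$. In this case we can compute the whole spectrum of the twisting operator.

\begin{lemma}\label{powers}
For every $m\ge1$,
\[
\Tr\Theta_H^m=\frac{(\dim H)^2}{|G(H)|}\cdot\#\{g\in G(H):g^m=1\}.
\]
Moreover, the exponent of $G(H^J)$ divides the exponent of $G(H)$.
\end{lemma}

\begin{proof}
Choose the basis in the proof of Lemma \ref{trace} to be adapted to a composition series of the comodule $H$. Then $\Theta_H$ is block triangular, and its diagonal blocks are left multiplications by grouplike elements. The proof of Proposition \ref{monotone} shows that
\[
e_H=e_{\C G(H)}=\frac{1}{|G(H)|}\sum_{g\in G(H)}g.
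\]
So each $g$ occurs $\dim H/|G(H)|$ times on the diagonal. By Theorem \ref{standard}(b), $\chi_H(g^m)=0$ unless $g^m=1$. The formula follows.

Let $n$ be the exponent of $G(H)$. The triangular form shows that $\Theta_H^n$ is unipotent, and so is $\Theta_{H^J}^n$ by Proposition \ref{invariance}. For $z\in G(H^J)$, the operator $\Theta_{H^J}$ preserves $z\otimes H$ and acts there as left multiplication by $z$. Thus $z^n$ is unipotent and of finite order, so $z^n=1$.
\end{proof}

\begin{lemma}\label{match}
For each $z\in G(H^J)$ there is $t\in G(H)$ such that $\chi_V(z)=\chi_V(t)$ for all modules $V$.
\end{lemma}

\begin{proof}
The characters of modules span a subalgebra $C\subset H^*$, in which $\chi_V\chi_{V'}=\chi_{V\otimes V'}$. Since $V\otimes V'\cong V\boxtimes V'$, evaluation at $z$ is an algebra homomorphism $C\to\C$. As $H$ is pointed, the kernel of the restriction map $H^*\to\C^{G(H)}$ is the Jacobson radical of $H^*$, which is nilpotent. Evaluation at $z$ therefore factors through the image of $C$ in $\C^{G(H)}$. Every unital homomorphism from a unital subalgebra of $\C^{G(H)}$ to $\C$ is evaluation at a point.
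\end{proof}

We now return to the notation of \S\ref{small}.

\begin{theorem}\label{thm}
Let $J$ be a Drinfeld twist of $U=U_q(\g)$, and put $G=G(U^J)$.
\begin{itemize}
\item[(a)] $|G|\le\ell^r$, with equality if and only if $U^J$ is pointed.
\item[(b)] If $\ell$ is a power of a prime $p>h$, then $G$ is abelian.
\end{itemize}
In particular, if $\ell=p>h$ is prime, then $G\cong(\Z/p)^s$ for some $s\le r$.
\end{theorem}

\begin{proof}
(a) By Theorems \ref{quantum} and \ref{general} we have $\sigma(U)=\ell^r$. Apply Theorem \ref{general} to the semisimple Hopf subalgebra $\C G$ of $U^J$.

(b) By Lemma \ref{powers}, $G$ is a $p$-group. Suppose that it is not abelian. Choose $a\in G$ whose image in $G/Z(G)$ is central of order $p$, and choose $b\in G$ not commuting with $a$. Then $z=aba^{-1}b^{-1}$ is central in $G$ and has order $p$. Let $\zeta=q^{\ell/p}$. In any $U$-module, the $\zeta^i$-eigenspace of $z$ is stable under $a$ and $b$, and $z$ has determinant $1$ on it because $z$ is a commutator. Hence
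\begin{equation}\label{divisible}
\text{for $i\not\equiv0 \pmod p$, the multiplicity of $\zeta^i$ for $z$ is divisible by $p$.}
\end{equation}

Let $t\in G(U)\subset T$ be attached to $z$ by Lemma \ref{match}. We first check that $t^p=1$. The numbers $\chi_{V(\lambda)}(t)=\chi_{V(\lambda)}(z)$ lie in $\Q(\zeta)$, so they are fixed by the automorphism $q\mapsto q^{1+p}$ of $\Q(q)$. Thus all Weyl characters agree at $t$ and $t^{1+p}$. These characters separate the $W$-orbits in $T$, so $t^{1+p}=w(t)$ for some $w\in W$. It follows that $t^{(1+p)^{|W|}}=t$. The class of $1+p$ in $(\Z/\ell)^\times$ has $p$-power order, and $p\nmid|W|$ by Lemma \ref{invariants}. Therefore $t^{1+p}=t$.

We can now write $\mu(t)=\zeta^{\langle\mu,y\rangle}$ for some $y\in Q^\vee/pQ^\vee$. On $V(\lambda)$, the operators $z$ and $t$ have order dividing $p$ and have the same trace. Up to scaling, the only rational linear relation among the $p$-th roots of unity is that their sum vanishes. Since $z$ and $t$ act on the same space, they have the same eigenvalue multiplicities. Then \eqref{divisible} gives
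\[
\sum_{\mu\in\Lambda}\dim V(\lambda)_\mu\,\langle\mu,y\rangle^k=0\quad\text{in }\F_p,\qquad\text{for all }k\ge1.
\]
Every $W$-orbit sum in $\Z[\Lambda]$ is an integral combination of Weyl characters. Hence
\[
\sum_{w\in W}\langle\lambda,wy\rangle^k=0\qquad\text{for all }\lambda\in\Lambda/p\Lambda\text{ and all }k\ge1.
\]

Let $1\le k\le h$. The left side is a polynomial in $\lambda\in\F_p^r$ of degree $k<p$ that vanishes at every point, so it is the zero polynomial. Its multinomial coefficients are prime to $p$. Therefore $\sum_w\phi(wy)=0$ for every homogeneous polynomial $\phi$ of degree $k$. If $\phi$ is $W$-invariant, this says that $|W|\,\phi(y)=0$, so $\phi(y)=0$. Lemma \ref{invariants} now gives $y=0$, that is, $t=1$. But then $\chi_U(z)=\dim U$. Since $z$ has finite order, this forces $z=1$, a contradiction.

For the last assertion, $G$ is abelian by (b), has exponent dividing $p$ by Lemma \ref{powers}, and has order at most $p^r$ by (a).
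\end{proof}

An elementary abelian $p$-group of order at most $p^r$ has rank at most $r$, so Theorem \ref{thm}(a) proves the conjecture stated in the introduction. We close with a refinement of the equality case. It strengthens \cite[Corollary 4.8]{EG}, which says that twist equivalent pointed Hopf algebras have groups of the same exponent.

\begin{corollary}
Let $H$ be pointed, and let $J$ be a Drinfeld twist of $H$. Then $|G(H^J)|\le|G(H)|$, and these conditions are equivalent:
\begin{itemize}
\item[(1)] $H^J$ is pointed;
\item[(2)] $|G(H^J)|=|G(H)|$;
\item[(3)] for every $m\ge1$, the equation $g^m=1$ has as many solutions in $G(H^J)$ as in $G(H)$.
\end{itemize}
\end{corollary}

\begin{proof}
The inequality and the equivalence of (1) and (2) are Theorem \ref{general} for $A=\C G(H^J)$. Assume (1). By Lemma \ref{powers}, the two numbers in (3) are
\[
\frac{\Tr\Theta_{H^J}^m}{\Tr\Theta_{H^J}}\qquad\text{and}\qquad\frac{\Tr\Theta_H^m}{\Tr\Theta_H}.
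\]
They agree by Proposition \ref{invariance}. Finally, (3) implies (2) by taking $m$ to be divisible by the orders of both groups.
\end{proof}

\begin{thebibliography}{KMN}

\bibitem[BS]{BS} S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 425--488.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[De]{De} T.~Deshpande, \emph{Shintani descent for algebraic groups and almost characters of unipotent groups}, Compos. Math. \textbf{152} (2016), 1697--1724.

\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{On the quasi-exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{9} (2002), 277--287. Numbering follows arXiv:math/0109196.

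\bibitem[Iz]{Iz} M.~Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions. I}, Comm. Math. Phys. \textbf{213} (2000), 127--179.

\bibitem[KMN]{KMN} Y.~Kashina, S.~Montgomery and S.-H.~Ng, \emph{On the trace of the antipode and higher indicators}, Israel J. Math. \textbf{188} (2012), 57--89.

\bibitem[LR1]{LR1} R.~G. Larson and D.~E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[LR2]{LR2} R.~G. Larson and D.~E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LS]{LS} R.~G. Larson and M.~E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[Li]{Li} K.~Li, \emph{Note on invariance and finiteness for the exponent of Hopf algebras}, arXiv preprint, 2020.

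\bibitem[Lip]{Lip} S.~Lipman, \emph{Unipotent groups with trivial $\mathbb{L}$-packets are easy}, arXiv preprint, 2025.

\bibitem[Lo]{Lo} M.~Lorenz, \emph{Representations of finite-dimensional Hopf algebras}, J. Algebra \textbf{188} (1997), 476--505.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Ne]{Ne} C.~Negron, \emph{Small quantum groups associated to Belavin--Drinfeld triples}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[NZ]{NZ} W.~D. Nichols and M.~B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{Monoidal Morita invariants for finite group algebras}, J. Algebra \textbf{323} (2010), 397--418.

\end{thebibliography}

\end{document}
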